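\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\tO}{\widetilde{O}}

\title{Spirality of Series-Parallel Graphs:\\ Universality, Tight Bounds, and a Barrier for Bend Minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The spirality of a component of an orthogonal drawing is the net number of right turns between its two poles. Linear-time algorithms for subclasses of series-parallel graphs rely on short descriptions of the spirality values that a component admits. We show that in general these values are arbitrary: up to a fixed dilation, every symmetric subset of $[-M,M]$ is the rectilinear spirality set of a component with $O(M\log M)$ vertices, and this size is optimal. We prove that the largest spirality an $n$-vertex series-parallel graph can force is $\Theta(n/\log n)$; the previous lower bound was $\Omega(\log n)$ (Didimo et al., 2023). Finally, we give evidence against a linear-time bend minimization algorithm for series-parallel graphs: an $O(n^{1.05})$-time algorithm would beat the best bound we know for verifying a $(\min,+)$-convolution of arrays of unequal lengths.
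\end{abstract}

\section{Introduction}

An \emph{orthogonal drawing} of a planar graph of maximum degree four represents its edges by non-crossing chains of horizontal and vertical segments. \emph{Bend minimization} asks for such a drawing with the fewest bends, and \emph{rectilinear planarity testing} asks whether zero bends suffice. For a given planar embedding both problems reduce to network flow~\cite{Tam}. If the embedding can be chosen they are NP-hard~\cite{GT}, but Di Battista, Liotta, and Vargiu~\cite{DLV} found two polynomial cases: graphs of maximum degree three and series-parallel graphs (SP-graphs). The first case is now solved in linear time~\cite{DLOP}. For the second, the optimal running time is open for both problems. Deciding whether $b$ bends suffice takes $O(n^3\log n)$ time~\cite{DLM}, and Didimo, Kaufmann, Liotta, and Ortali~\cite{DKLO} test rectilinear planarity in $O(n^2)$ time. Linear-time tests exist for SP-graphs with a fixed embedding~\cite{DKLOp}, for outerplanar graphs~\cite{Frati}, for SP-graphs whose parallel components share no poles~\cite{DKLO}, and for SP-graphs with a bounded number of degree-4 vertices~\cite{Ort}.

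The linear-time algorithms in~\cite{DLOP,DKLO,Ort} all show that the relevant spirality values of a component can be described in constant space. Didimo et al.~\cite{DKLO} give two small components whose values are irregular, and graphs that force spirality $\Omega(\log n)$. This leaves open how irregular and how large spirality can be, and whether it is a computational obstacle. We prove three results.

\begin{itemize}
\item \textbf{Universality} (Theorem~\ref{th:universal}). Up to a fixed dilation, every finite symmetric set of integers is a rectilinear spirality set, realized with $O(M\log M)$ vertices if it lies in $[-M,M]$. Hence these sets need $\Omega(n/\log n)$ bits to describe, and rectilinear planarity testing of SP-graphs encodes the problem of deciding whether $(A+B)\cap C\neq\emptyset$.

\item \textbf{A tight bound} (Theorem~\ref{th:tight}). Some SP-graphs force a component of spirality $\Omega(n/\log n)$, and every SP-graph has a bend-minimum drawing whose components all have spirality $O(n/\log n)$.

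\item \textbf{A barrier for bend minimization} (Theorem~\ref{th:barrier}). Verifying the $(\min,+)$-convolution of two arrays of lengths $M^{1.4}$ and $M$, with entries below $M$, reduces to bend minimization of SP-graphs with $\tO(M^{2.2})$ vertices. Brute force and the fast Fourier transform both need time $M^{2.4}$, and recent 3SUM algorithms give $\tO(M^{2.321})$. To our knowledge this is the first evidence that bend minimization of SP-graphs needs superlinear time.
\end{itemize}

We do not decide whether rectilinear planarity of SP-graphs can be tested in linear time. Also, Theorem~\ref{th:barrier} is a reduction with explicit exponents. It is not a lower bound under the $(\min,+)$-convolution hypothesis, which was recently refuted~\cite{AV}.

Components that admit only two large opposite spirality values drive the hardness proof of Garg and Tamassia~\cite{GT}, where they are built from rigid pieces. Here we build them by series and parallel compositions alone. Our upper bound borrows the idea of sign-compatible decompositions from Graver~\cite{Gra} and a pigeonhole argument from the study of partition identities~\cite{DGS}. The passage from inequalities to equations in Lemma~\ref{le:scaling} is a standard technique~\cite{VW,CMWW}.

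\section{Preliminaries}\label{se:prelim}

Graphs are simple and have maximum degree at most four. We write $[a,b]$ for an interval of integers, $X+Y=\{x+y: x\in X,y\in Y\}$, $\pm X=X\cup(-X)$, and $\pair{k}=\{-k,k\}$. A set is \emph{symmetric} if $X=-X$. Logarithms are binary, and $\tO$ hides polylogarithmic factors. We denote by $b(G)$ the minimum number of bends of $G$. Every $n$-vertex plane graph has an orthogonal drawing with $O(n)$ bends~\cite{TT}.

\paragraph{SP-graphs and SPQ$^*$-trees.}
We follow the terminology of~\cite{DKLO}. An \emph{SP-graph} is a biconnected two-terminal series-parallel graph; we exclude simple cycles. The leaves of its SPQ$^*$-tree, called Q$^*$-nodes, are the maximal chains of edges through degree-2 vertices. The internal nodes are series compositions (S-nodes) and parallel compositions (P-nodes). Rooting the tree at a chain $\rho$ gives a tree $T_\rho$, which describes the embeddings with $\rho$ on the external face. Each node $\nu$ of $T_\rho$ defines a \emph{component} with two \emph{poles}, and each P-node has two or three children.

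\paragraph{Spirality.}
An \emph{orthogonal representation} records the angles and bends of a drawing; it is \emph{rectilinear} if it has no bends. The \emph{spirality} $\sigma_\nu$ of a component is the number of right turns minus the number of left turns along any path between its poles. At a pole with at least two edges in the component, one also counts the turn with the outside edge, averaged if there are two outside edges. Thus $2\sigma_\nu$ is an integer. We use the following characterization.

\begin{lemma}[{\cite[Lemmas 4.2--4.4]{DLV}, \cite[Section 3]{DKLO}}]\label{le:rules}
Numbers $\sigma_\nu$ are the spiralities of a rectilinear representation with $\rho$ on the external face if and only if the following hold.
\begin{itemize}
\item[(Q)] For a chain with $\ell$ edges, $\sigma_\nu\in[-(\ell-1),\ell-1]$.
\item[(S)] For an S-node, $\sigma_\nu$ is the sum of the values of its children.
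\item[(P)] For a P-node, the vector of differences $\sigma_\mu-\sigma_\nu$, over its children $\mu$, belongs to a finite set $\Omega_\nu$ determined by the degrees at the poles. This set is closed under negation and its vectors have entries of absolute value at most $2$. For three children it consists of the permutations of $(2,0,-2)$.
\item[(R)] The child $\nu$ of the root satisfies $\sigma_\nu-\sigma_\rho=4$.
\end{itemize}
\end{lemma}

Regarding bends as degree-2 vertices, the same rules apply to all orthogonal representations, except that a chain may take any integer value $\sigma$ at the price of $\max(0,|\sigma|-\ell+1)$ bends.

\paragraph{Modules.}
A \emph{module} is a two-terminal series-parallel graph whose terminals have degree one. It is always drawn with both terminals on the external face. Let $f_A(\sigma)$ be the minimum number of bends of a module $A$ with spirality $\sigma$. Its \emph{rectilinear spirality set} is $\Sigma(A)=\{\sigma: f_A(\sigma)=0\}$, and we say that $A$ \emph{realizes} this set. Mirroring shows that $f_A$ is even. The path $L_k$ with $k+1$ edges realizes $[-k,k]$.

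The module $A\cdot B$ is obtained by identifying the last edge of $A$ with the first edge of $B$. The module $[A,B,C]$ is obtained by composing $A$, $B$, and $C$ in parallel and attaching a new edge to each pole; the parallel component is its \emph{core}. By Lemma~\ref{le:rules},
\begin{align}
f_{A\cdot B}(\sigma)&=\min_{x+y=\sigma}\big(f_A(x)+f_B(y)\big),\label{eq:series}\\
f_{[A,B,C]}(\sigma)&=\min_{\tau,\,o}\big(|\sigma-\tau|+f_A(\tau+o_1)+f_B(\tau+o_2)+f_C(\tau+o_3)\big),\label{eq:parallel}
\end{align}
where $o$ ranges over the permutations of $(2,0,-2)$. Hence $\Sigma(A\cdot B)=\Sigma(A)+\Sigma(B)$. Also, $\sigma\in\Sigma([A,B,C])$ if and only if the \emph{window} $\sigma-2,\sigma,\sigma+2$ can be matched to $\Sigma(A),\Sigma(B),\Sigma(C)$.

The next lemma turns statements about modules into statements about graphs with a free external face. Let $K=[A,B,C]$ have $n_K$ vertices and let $\ell=c\,n_K$ for a sufficiently large constant $c$. Let $G_1(K)$ and $G_2(K)$ be the SP-graphs obtained by identifying the two terminals of $K\cdot L_\ell$ and of $K\cdot K\cdot L_\ell$, respectively.

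\begin{lemma}\label{le:closing}
Let $m=\min_\sigma f_K(\sigma)$. Then $b(G_2(K))=b(G_1(K))+m$, and $G_2(K)$ is rectilinear planar if and only if $m=0$.
\end{lemma}
\begin{proof}
Write $G_j=G_j(K)$. The numbers $m$, $b(G_1)$, and $b(G_2)$ are $O(n_K)$ independently of $\ell$, because subdividing an edge never adds bends. A component of $K$ with $O(n_K)$ bends has spirality $O(n_K)$, so the long chain can take every value needed below at no cost. In particular $b(G_j)\le jm$, and the second claim follows from the first.

Take a bend-minimum representation of $G_j$, with a chain $\rho$ on the external face. We show that $b(G_2)\le b(G_1)+m$ if $j=1$, and that $b(G_2)\ge b(G_1)+m$ if $j=2$. If $\rho$ lies in no core, each core has at least $m$ bends. Then $b(G_j)=jm$ and the inequality follows.

If $\rho$ lies in a core, the rest of the graph is a child component of the P-node of that core. Its spirality is within $4$ of that of a sibling, so it is $O(n_K)$. With this spirality, the rest of the graph needs no bends in $G_1$ and exactly $m$ bends in $G_2$. Replacing one by the other gives the inequality.
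\end{proof}

\section{Universality of Spirality Sets}\label{se:universal}

We first realize sparse symmetric sets with no bound on the size of the module (Section~\ref{ss:basic}). We then use finitely many of these modules in a recursive construction of optimal size (Section~\ref{ss:recursion}).

\subsection{Basic Modules}\label{ss:basic}

\begin{lemma}\label{le:base}
There are modules $E_2$ and $E_3$ that realize $\pair{2}$ and $\{0,\pm3\}$, respectively.
\end{lemma}
\begin{proof}
For $E_2$, take the grid graph on $[0,3]\times[0,1]$ and attach terminals $s$ and $t$ below $u=(1,0)$ and $v=(2,0)$. This drawing has spirality $2$. In any representation, the rest of the grid lies on one side of the path $s,u,v,t$, because it is connected and $s,t$ are on the external face. It has two edges at $u$ and two at $v$. Hence the path turns to the other side at both vertices, and the spirality is $\pm2$.

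For $E_3$, take the grid graph on $[0,2]\times[0,1]$, with a terminal $s$ attached below $u=(1,0)$, and let $w=(2,0)$. Glue at $w$ a second copy, in which $t$ and $v$ correspond to $s$ and $u$. Let $\varepsilon_i=1$ if the $i$-th grid lies to the left of the path $s,u,w,v,t$, and $\varepsilon_i=-1$ otherwise. The vertices $u,w,v$ have degree four, so the turns at them are $\varepsilon_1$, $(\varepsilon_1+\varepsilon_2)/2$, and $\varepsilon_2$. Their sum is in $\{0,\pm3\}$. Now draw the second grid in the quadrant $x\ge2$, $y\le0$, with short terminal edges. The spirality is $0$ if the edge $wv$ is horizontal and $3$ if it is vertical.
\end{proof}

In the rest of this section we also apply the two compositions directly to realizable sets.

\begin{lemma}\label{le:pairs}
The set $\pair{k}$ is realizable for every even $k\ge0$.
\end{lemma}
\begin{proof}
An edge realizes $\pair0$. Series of copies of $E_2$ and of $E_3$ realize $\{0,\pm4\}$, $Q=\{0,\pm4,\pm8\}$, and $\{0,\pm3,\pm6\}$. A window with two multiples of four has its center congruent to $2$ modulo $4$. Hence $[\{0,\pm3,\pm6\},Q,Q]=\pair6$. Next, $[\pair6,\pair2,\{0,\pm4\}]=\pair4$.

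For even $k\ge6$, consider $[\pair{k},\ \pair{k-2}+\pair4,\ \pair{k-2}+\pair6]$. The last two sets are $\pm\{k+2,k-6\}$ and $\pm\{k+4,k-8\}$, and neither contains $k-2$. So the only matched window that contains $k$ is $k,k+2,k+4$. The result is $\pair{k+2}$, and the lemma follows by induction.
\end{proof}

For $r\ge0$ let $I_r=12\Z\cap[-r,r]$. Since $\pair6+\pair6=\{0,\pm12\}$, this set is realized with $O(r+1)$ vertices.

\begin{lemma}\label{le:filter}
Let $A$ and $B$ be modules with $\Sigma(B)\subseteq I_r$. There is a module $A\sqcap B$, with $O(r+1)$ vertices besides those of $A$ and $B$, that realizes $\Sigma(A)\cap\Sigma(B)$. Moreover, $f_{A\sqcap B}(\sigma)\le f_A(\sigma)$ for all $\sigma\in\Sigma(B)$.
\end{lemma}
\begin{proof}
Let $A\sqcap B=[A,\ B\cdot E_2,\ I_r\cdot E_2]$. The last two modules admit only values congruent to $\pm2$ modulo $12$. No two such values differ by $2$, so in a matched window these modules take $\sigma-2$ and $\sigma+2$. Then $\sigma\in\Sigma(A)$ and $12$ divides $\sigma$, which forces $\sigma\in\Sigma(B)$. Conversely, if $\sigma\in\Sigma(B)$, the last two modules take $\sigma-2$ and $\sigma+2$ without bends.
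\end{proof}

\begin{lemma}\label{le:finite}
Every finite symmetric set $S\subset24\Z$ is realizable.
\end{lemma}
\begin{proof}
The empty set is $\pair{12}\cap\pair0$. Otherwise, list $S$ as $s_1,\dots,s_m$, repeating elements so that $m\ge3$, and let $r=\max S$. For a large multiple $D$ of $12$, set $c_j=D-s_j/2$ and $c=\sum_jc_j-2D$.

The set $\pair{c_1}+\dots+\pair{c_m}$ is realizable by Lemma~\ref{le:pairs}. A sum with $h$ negative terms is within $mr$ of $(m-2h)D$, and the sums with exactly one negative term are the numbers $c+s_j$. Thus, for large $D$, intersecting with $\pair{c}+I_r$ leaves exactly $\pm(c+S)$. Adding $\pair{c}$ gives $S\cup\pm(2c+S)$, and intersecting with $I_r$ leaves $S$.
\end{proof}

\subsection{Modules of Optimal Size}\label{ss:recursion}

We divide a set into two halves and compose their modules in series. Each half also admits two auxiliary values, which it takes when the other half is in use. Residues modulo the prime $p=89$ separate the intended sums from the others.

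\begin{lemma}\label{le:recursion}
Let $\beta,\gamma\in[-L,L]$ with $L\ge2$, and let $X\subseteq[\beta,\gamma]$ be a set whose elements are all congruent to $a$ modulo $p$. Then $24\cdot\pm(X\cup\{\beta,\gamma\})$ is realized with $O(L\log L)$ vertices.
\end{lemma}
\begin{proof}
We measure all values in units of $24$. For $L\le2p$ there are finitely many sets, and Lemma~\ref{le:finite} applies. Otherwise, choose integers $u,v$ with $|u-\beta/2|\le p/2$ and $|v-\gamma/2|\le p/2$. Their residues modulo $p$ are free and will be fixed below. Define
\begin{align*}
X_1&=\{x-u: x\in X,\ x-u\le\gamma-v\}\subseteq[\beta-u,\gamma-v],\\
X_2&=\{x-(\gamma-v): x\in X,\ x-u>\gamma-v\}\subseteq[u,v].
\end{align*}
Recursively realize $\pm(X_1\cup\{\beta-u,\gamma-v\})$ and $\pm(X_2\cup\{u,v\})$, and compose the two modules in series. Up to a global sign, the residue of a resulting value is $x+y$ or $x-y$, where
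\[
x\in\{a-u,\ \beta-u,\ \gamma-v\},\qquad y\in\{a-\gamma+v,\ u,\ v\}.
\]
Exactly four of these $18$ expressions do not depend on $(u,v)$. They correspond to the values $X_1+u$, $(\gamma-v)+X_2$, $\beta$, and $\gamma$, whose union is $X\cup\{\beta,\gamma\}$.

Each of the other $14$ expressions is a non-constant affine function on $\Z_p^2$. It therefore takes one of the residues $\pm a,\pm\beta,\pm\gamma$ for at most $6p$ pairs $(u,v)$. Since $84p<p^2$, we can fix $(u,v)$ so that none of the $14$ does.

It remains to intersect with a set that has only the residues $\pm a,\pm\beta,\pm\gamma$ and contains all integers of $[-L,L]$ with these residues. Such a set is the sum of a symmetric subset of $[-p,p]$ and $O(L)$ copies of $\{0,\pm p\}$. By Lemmas~\ref{le:filter} and~\ref{le:finite}, the number of vertices satisfies $s(L)\le2s((L+p)/2)+O(L)$. Hence $s(L)=O(L\log L)$.
\end{proof}

From now on, $\kappa=24p=2136$.

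\begin{theorem}\label{th:universal}
For every $M\ge2$ and every symmetric set $S\subseteq[-M,M]$, there is a module of the form $[A,B,C]$ with $O(M\log M)$ vertices whose rectilinear spirality set is $\kappa S$. It can be constructed in $O(M\log M)$ time.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{le:recursion} with $X=pS$ and $\gamma=-\beta=pM+1$, and intersect the result with $I_{\kappa M}$. A recursive step takes $O(L)$ time, because it examines a constant number of pairs $(u,v)$.
\end{proof}

There are $2^{M+1}$ choices of $S$. Hence, in the worst case, any description of the spirality set of an $n$-vertex component takes $\Omega(n/\log n)$ bits.

\begin{corollary}\label{co:sumset}
Given $A,B,C\subseteq[0,M]$, one can construct in $O(M\log M)$ time an SP-graph that is rectilinear planar if and only if $(A+B)\cap C\ne\emptyset$.
\end{corollary}
\begin{proof}
Realize $\kappa$ times each of the sets $\pm(5A+1)$, $\pm(5B+1)$, and $\pm(5C+2)$. Let $K$ be the intersection of the third module with the series of the first two. By the residues modulo $5$, $\Sigma(K)\neq\emptyset$ if and only if $(A+B)\cap C\ne\emptyset$. Output $G_2(K)$.
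\end{proof}

\section{A Tight Bound on Spirality}\label{se:tight}

This section proves the following theorem. Components are taken with respect to a chain on the external face.

\begin{theorem}\label{th:tight}
$(a)$ For infinitely many $n$, there is an $n$-vertex rectilinear planar SP-graph all of whose rectilinear representations have a component with spirality $\Omega(n/\log n)$ in absolute value.

$(b)$ Every $n$-vertex SP-graph has a bend-minimum representation in which every component has spirality $O(n/\log n)$ in absolute value.
\end{theorem}

\subsection{Lower Bound}

\paragraph{Proof of Theorem~\ref{th:tight}$(a)$.}
Let $K$ realize $\pair{\kappa M}$ as in Theorem~\ref{th:universal}. The graph $G_2(K)$ is rectilinear planar and has $n=O(M\log M)$ vertices. For any root chain, one of its two cores does not contain that chain. This core is a component with spirality $\pm\kappa M$, and $M=\Omega(n/\log n)$. \hfill$\square$

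\subsection{Upper Bound}

Mirroring a component changes its spirality from $\sigma$ to $-\sigma$. We split this change into independent pieces and show that large pieces need many vertices. For a multiset $A$ of positive integers, let $\Phi(A)=\sum_{a\in A}a\log a$.

\begin{lemma}\label{le:identity}
Let $D$ be a positive integer and let $A_1,\dots,A_r$, with $r\geq 2$, be multisets of positive integers, each with sum at least $D-8$. Suppose that no $D'$ with $0<D'<D$ is a subset sum of every $A_i$. Then $D\log D\le\sum_i\Phi(A_i)+10D$.
\end{lemma}
\begin{proof}
Assume $D>8$, as otherwise the claim is trivial. For $x\in[1,D-8]$, let $\lambda_i(x)$ be the least $\lambda$ such that the elements of $A_i$ not exceeding $\lambda$ sum to at least $x$. We claim that $\Lambda=\prod_i\lambda_i(x)$ exceeds $x$.

Suppose $\Lambda\le x$. List the elements of each $A_i$ that do not exceed $\lambda_i=\lambda_i(x)$. The first list has at least $\Lambda/\lambda_1$ elements, and its first $\Lambda/\lambda_1+1$ partial sums, starting from $0$, are at most $\Lambda$. For each such partial sum $s$ and each $i\ge2$, let $s_i$ be the smallest partial sum of the $i$-th list with $s_i\ge s$. Then $0\le s_i-s<\lambda_i$. There are only $\Lambda/\lambda_1$ possible vectors $(s_i-s)_{i\ge2}$, so two partial sums $s<s'$ give the same vector. Then $s'-s\le\Lambda<D$ is a subset sum of every $A_i$, a contradiction.

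Each element $a$ of $A_i$ accounts for at most $a$ values of $x$ with $\lambda_i(x)=a$. Therefore
\[
\sum_i\Phi(A_i)\ge\sum_{x=1}^{D-8}\sum_i\log\lambda_i(x)\ge\log\,(D-8)!\ge D\log D-10D,
\]
where we used $D!\ge(D/e)^D$ and $D!/(D-8)!\le2^{8D}$.
\end{proof}

\paragraph{The constraint tree.}
Let $G$ be an $n$-vertex SP-graph that has a rectilinear representation with $\rho$ on the external face. We turn $T_\rho$ into an unrooted tree $U$ whose edges carry values. Each spirality is written on the edge from its node to the parent. Each S-node is split into S-nodes with two children, whose new edges carry partial sums. The root is replaced by an S-node that adds the values of two leaves: the chain $\rho$ and a \emph{special leaf} with allowed values $\pm4$.

A \emph{solution} is an assignment $z$ of values that satisfies (Q), (S), (P), and the constraint of the special leaf. Every constraint is invariant under negation. By Lemma~\ref{le:rules}, for each solution $z$, either $z$ or $-z$ describes a rectilinear representation.

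Fix a solution $z$ and an edge $e$ of $U$. A \emph{side} of $e$ consists of $e$ and one of the two subtrees of $U-e$. A \emph{move} is a vector indexed by the edges of the side, and \emph{applying} it means subtracting it from $z$. A \emph{decomposition} of the side is a set of moves with two properties.
\begin{itemize}
\item[(D1)] After applying any subset of the moves, all constraints at the nodes of the side hold, and no edge value has increased in absolute value.
\item[(D2)] The entry of each move at $e$ is a nonzero integer with the sign of $z_e$. Its absolute value is the \emph{weight} of the move, and the weights sum to $2|z_e|$.
\end{itemize}
The \emph{potential} of a decomposition is $\Phi$ of its multiset of weights.

\begin{lemma}\label{le:decomposition}
Every side has a decomposition with potential $O(n)$.
\end{lemma}
\begin{proof}
We use induction on the side, starting from its node $\nu$ incident to $e$. If $z_e=0$ we take no moves. We show that the potential exceeds the total potential of the smaller sides only at the special leaf and at P-nodes.

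\smallskip\noindent\textsf{Case 1: $\nu$ is a leaf.} For a chain, take $2|z_e|$ moves of weight one; the potential is $0$. For the special leaf, take one move of weight $8$.

\smallskip\noindent\textsf{Case 2: $\nu$ is an S-node.} We have $z_e=x+y$, where $x$ and $y$ are the values of the other two edges at $\nu$, up to sign. Extend the moves of the two smaller sides to $e$ by this linear relation. If $xy\ge0$, take all of them.

Otherwise, say $|x|>|y|$. Choose an inclusion-minimal set of moves for $x$ with total weight at least $2|y|$, and add these moves and all moves for $y$ into a single move. By minimality, its weight is smaller than that of each chosen move for $x$; discard it if its weight is zero. Keep the other moves for $x$. In both situations (D1) and (D2) hold and the potential does not increase.

\smallskip\noindent\textsf{Case 3: $\nu$ is a P-node.} If $|z_e|\le4$, take the single move that negates the whole side; its potential is at most $24$. Otherwise, the values of the other $r\in\{2,3\}$ edges at $\nu$ are within $4$ of $z_e$, and so they have its sign.

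A \emph{bundle} consists of a positive integer $D$ and a set of moves from each of the $r$ smaller sides. It defines a move of weight $D$, which equals the sum of its members away from $e$. Start with one \emph{exceptional} bundle that contains all moves and has $D=2|z_e|$. Each of its $r$ sets has weight within $8$ of $D$. As long as the $r$ sets of some bundle have a common subset sum $D'$ with $0<D'<D$, split off these subsets as an \emph{ordinary} bundle of weight $D'$, and decrease $D$ by $D'$.

An ordinary bundle shifts all values at $\nu$ equally, so it preserves their differences. Applying all bundles negates these values. Hence any subset containing the exceptional bundle negates the differences, which (P) allows. Thus (D1) and (D2) hold. Lemma~\ref{le:identity} applies to each final bundle, so the potential increases by at most $20|z_e|$.

\smallskip
In Case~3 the increase is at most $20(|\sigma_\nu|+2)$, where $\sigma_\nu$ is the value on the edge from $\nu$ to its parent in $T_\rho$. Let $d_\nu$ be the distance between the poles in the component of $\nu$, and let $m_\nu$ be its number of edges. Then $|\sigma_\nu|\le d_\nu+1$. Moreover, the sum of $d_\mu$ over the P-nodes $\mu$ in the subtree of $\nu$ is at most $m_\nu-d_\nu$. This follows by induction: both sides are additive at an S-node, and the distances of the children of a P-node $\nu$ sum to at least $2d_\nu$. The total increase is therefore $O(n)$.
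\end{proof}

\paragraph{Proof of Theorem~\ref{th:tight}$(b)$.}
Take a bend-minimum representation and replace its $O(n)$ bends by degree-2 vertices. The new graph has $O(n)$ vertices, and each of its rectilinear representations is a bend-minimum representation of the original graph. Root it at a chain on the external face and choose a solution $z$ that minimizes $\sum_e|z_e|$.

Let $e$ be an edge with $D=2|z_e|>0$, and decompose both of its sides by Lemma~\ref{le:decomposition}. Suppose that the two multisets of weights have a common subset sum strictly between $0$ and $D$. The corresponding moves agree on $e$, so applying them gives a solution. This solution decreases $|z_e|$ and increases no other absolute value, a contradiction. Hence Lemma~\ref{le:identity} gives $D\log D\le O(n)+10D$, that is, $D=O(n/\log n)$. \hfill$\square$

\medskip
The size bound of Theorem~\ref{th:universal} is also optimal. If a module $A$ with $n$ vertices realizes $\pair{\kappa M}$, then $G_2(A\sqcap I_{\kappa M})$ has $O(n)$ vertices and forces spirality $\kappa M$. By part~$(b)$, $n=\Omega(M\log M)$.

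\section{A Barrier for Bend Minimization}\label{se:barrier}

Let $W$ be a power of four, $M=W^{5/2}$, and $N=W^{7/2}=M^{7/5}$. An instance of \textsc{Min-Plus Verification} consists of arrays $a$ and $b$ of lengths $N$ and $M$ with entries in $[0,M-1]$, and an array $c$ of length $N+M-1$ with entries in $[0,2M-1]$. Indices start at $0$. The question is whether $a_i+b_j\ge c_{i+j}$ for all $i,j$.

\begin{theorem}\label{th:barrier}
If the minimum number of bends of an $n$-vertex SP-graph can be computed in $O(n^\beta)$ time, with $\beta\ge1$, then \textsc{Min-Plus Verification} can be solved in $\tO(M^{11\beta/5})$ time.
\end{theorem}

For comparison, brute force and the fast Fourier transform both take time $NM=M^{2.4}$, up to logarithmic factors. Cutting $a$ into $M^{0.4}$ blocks and applying the reduction to 3SUM~\cite{CMWW} and Carmel's algorithm~\cite{Car} gives randomized time $\tO(M^{2.321})$. We know of no better bound, and any $\beta\le1.05$ would improve it.

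We first show how to prescribe a cost function (Section~\ref{ss:cost}). We then express the problem as a shortest walk on the integers (Section~\ref{ss:walks}), and encode the walk as a sequence of nested components (Section~\ref{ss:graph}).

\subsection{Prescribing Cost Functions}\label{ss:cost}

\begin{lemma}\label{le:cost}
Let $H=3^h$, let $\varphi:[-R,R]\to[0,H]$ be an even function, and let $\lambda\ge2\kappa$ be a multiple of $\kappa$. In $\tO(\lambda RH)$ time one can construct a module $F[\varphi]$ whose cost function $f$ has the following properties.
\begin{itemize}
\item[(i)] If $|x-\lambda i|\le2$ and $|i|\le R$, then $f(x)\le\varphi(i)$.
\item[(ii)] For every $x$, either $f(x)\ge H$, or $f(x)\ge\varphi(i)+\max(0,|x-\lambda i|-4h-2)$ for some $i\in[-R,R]$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\Pi=\lambda\cdot[-R,R]$. For $k\in[1,H]$, let $Y_k=\{\lambda i:\varphi(i)<k\}$. Realize $Y_k\cup(\Pi+\pair\kappa)$ by Theorem~\ref{th:universal}, and compose it in series with $L_{\kappa-1}$. The elements of $\Pi$ that this module admits without bends are exactly those of $Y_k$. It also admits every value of $\Pi+1$, so it needs at most one bend on $\Pi$.

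Intersect this module with $\Pi$ by Lemma~\ref{le:filter} and compose the result in series with $L_{2h+2}$. We call this the $k$-th \emph{layer}. It realizes $Y_k+[-2h-2,2h+2]$ and needs at most one bend on $\Pi+[-2h-2,2h+2]$.

Combine the $H$ layers with $[\cdot,\cdot,\cdot]$ along a complete ternary tree of height $h$. Without bends on the connecting edges, each layer is shifted by at most $2h$. Exactly $\varphi(i)$ of the sets $Y_k$ miss $\lambda i$, so (i) holds.

For (ii), consider a subtree of height $g$ with set of layers $J$, and let $\varphi_J(i)=|\{k\in J:k\le\varphi(i)\}|$. We claim that its cost at $x$ is either at least $|J|$, or at least
\[
\varphi_J(i)+\max(0,|x-\lambda i|-2h-2-2g)\quad\text{for some }i.
\]
This holds for a single layer. For the inductive step, consider the minimum in~\eqref{eq:parallel}. If all three children satisfy the first alternative, so does their parent. Otherwise, among the children that satisfy the second alternative, choose one whose index $i$ minimizes $\varphi(i)$. Every child, with set of layers $J'$, costs at least $\varphi_{J'}(i)$, because $\varphi_{J'}$ is a non-decreasing function of $\varphi$ bounded by $|J'|$. The chosen child and the term $|x-\tau|$ together pay the distance term.
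\end{proof}

\subsection{From Convolution to Walks}\label{ss:walks}

An instance of \textsc{Tight Pair} has a number $\varepsilon\in\{-1,0\}$ and three sets of \emph{present} indices $i$, $j$, and $k$, in the ranges of the arrays $a$, $b$, and $c$. These indices have \emph{heights} $\bar a_i,\bar b_j\in[0,W-1]$ and $\bar c_k\in[0,2W-1]$, and integer \emph{labels} $\alpha_i,\beta_j\in[0,2W^{3/2}-1]$ and $\gamma_k$. It is promised that $\bar a_i+\bar b_j-\bar c_{i+j}\ge\varepsilon$ whenever $i$, $j$, and $i+j$ are present. The question is whether equality holds for some such pair that also satisfies $\alpha_i+\beta_j=\gamma_{i+j}$.

\begin{lemma}\label{le:scaling}
\textsc{Min-Plus Verification} reduces in $\tO(NW)$ time to $O(\log W)$ instances of \textsc{Tight Pair}.
\end{lemma}
\begin{proof}
Double all entries. For a pair $(i,j)$, let
\[
\delta_s=\lfloor a_i/2^s\rfloor+\lfloor b_j/2^s\rfloor-\lfloor c_{i+j}/2^s\rfloor .
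\]
If $\delta_s\le-2$ for some $s$, then the pair violates the inequality. Conversely, a violating pair has $\delta_0\le-2$, and $\delta_s\le0$ for all $s$. We also have $2\delta_{s+1}-1\le\delta_s\le2\delta_{s+1}+2$.

Let $2^q=2M/W$, and take as heights the entries divided by $2^q$ and rounded down. One two-dimensional Fourier convolution on indices and heights decides in $\tO(NW)$ time whether some pair has $\delta_q\le-2$. If so, we are done. Otherwise, a pair is violating if and only if $\delta_q\in\{-1,0\}$ and $\delta_s\in\{-2,-3\}$ for some $s<q$.

Enumerate $s$, the values $\delta$ of $\delta_s$ and $\varepsilon$ of $\delta_q$, and the parities of $\bar a_i$ and $\bar b_j$. These determine the parity of $\bar c_k$. Declare present the indices with the chosen parities. For present pairs, $\delta_q\ge-1$ and $\delta_q\equiv\varepsilon\pmod 2$, so the promise holds. Finally, set
\[
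\alpha_i=\Big\lfloor\frac{a_i\bmod2^q}{2^s}\Big\rfloor,\quad
\beta_j=\Big\lfloor\frac{b_j\bmod2^q}{2^s}\Big\rfloor,\quad
\gamma_k=\Big\lfloor\frac{c_k\bmod2^q}{2^s}\Big\rfloor+\delta-2^{q-s}\varepsilon .
\]
When $\delta_q=\varepsilon$, the equation $\delta_s=\delta$ is equivalent to $\alpha_i+\beta_j=\gamma_{i+j}$.
\end{proof}

Fix an instance of \textsc{Tight Pair}. We encode heights as costs, the low part of a label as a position, and its high part as a time. Write $\alpha_i=W\alpha_i^++\alpha_i^-$ and $\beta_j=W\beta_j^++\beta_j^-$, with $\alpha_i^-,\beta_j^-\in[0,W-1]$. Identify the \emph{rounds} $t=1,\dots,T$, where $T=4W$, with the pairs $(t_1,t_2)\in[0,2\sqrt W-1]^2$. Let $B=10W$. For present indices, define
\[
x_i=4B(i+M)+\alpha_i^-,\qquad y_j=B(4j+1)+\beta_j^-,\qquad Z_k=B(4(k+M)+1)+[0,2W-1].
\]
Let $H=3^h$ be the least power of three with $H\ge9W$. We define the following even functions on $\Z$.
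\begin{itemize}
\item The \emph{start cost} is $\varphi(\pm x_i)=\bar a_i$, and $H$ elsewhere.
\item The \emph{end cost} is $\psi=2W-\bar c_k$ on $\pm Z_k$, and $H$ elsewhere.
\item For $0\le t\le T$, the \emph{jump cost} is $g_t(0)=0$; it is $g_t(\pm y_j)=3W+\bar b_j$ if $t\ge1$ and $\beta_j^+=t_2$; and it is $H$ elsewhere.
\item For $1\le t\le T$, the \emph{marker} $u_t$ equals $1$ at $\pm x_i$ if $\alpha_i^+=t_1$. It equals $-1$ at $\pm\big(\min Z_k+\gamma_k-W(t_1+t_2)\big)$ if this point lies in $\pm Z_k$. It is $0$ elsewhere, and $u_0=u_{T+1}=0$.
\item For $0\le t\le T$, the \emph{toll} is $\pi_t=1+u_t-u_{t+1}$. Its values are in $[0,2]$.
\end{itemize}

A \emph{walk} consists of integer positions $w_{-1},w_0,\dots,w_{T+1}$ and jumps $v_0,\dots,v_T$; we set $v_{T+1}=0$. Its \emph{slip} at time $t\in[0,T+1]$ is $s_t=|w_t-w_{t-1}-v_t|$. With $S=\sum_ts_t$, its cost is
\[
\varphi(w_{-1})+\sum_{t=0}^T\big(g_t(v_t)+\pi_t(w_t)\big)+\psi(w_{T+1})+10S .
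\]
Let $\theta=5W+T-1+\varepsilon$, so that $\theta<H$.

\begin{lemma}\label{le:walk}
If the instance of \textsc{Tight Pair} is positive, some walk without slips has cost $\theta$. If it is negative, every walk has cost greater than $\theta$.
\end{lemma}
\begin{proof}
The tolls telescope:
\begin{equation}\label{eq:toll}
\sum_{t=0}^T\pi_t(w_t)=T+1+\sum_{t=1}^T\big(u_t(w_t)-u_t(w_{t-1})\big).
\end{equation}
Each term of the last sum is at least $-2$, and it is zero unless there is a jump or a slip at time $t$.

Let $(i,j)$ be a solution. Consider the walk that starts at $x_i$ and moves only once, by $y_j$, in round $t=(\alpha_i^+,\beta_j^+)$. It leaves a point with $u_t=1$ and reaches a point of $Z_{i+j}$ with $u_t=-1$. Its cost is $\bar a_i+\bar b_j-\bar c_{i+j}+5W+T-1=\theta$.

Conversely, consider a walk of cost at most $\theta$. It never uses the value $H$. If it has $J$ nonzero jumps, then by~\eqref{eq:toll} its cost is at least $T+1+J(3W-2)+8S$. Hence $J\le1$ and $S<W$. By symmetry, assume that the walk starts at $x_i$.

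The nearest multiple of $B$ to $w_{T+1}$ is then $B$ times $4(i+M)$ or $4(i+M)\pm(4j+1)$ for some $j$. These numbers are positive. Since the walk ends in some $\pm Z_k$, the number must be $4(k+M)+1$. Therefore the walk makes one jump, by $+y_j$ in some round $t$ with $t_2=\beta_j^+$, and $k=i+j$. Its cost is at least
\[
\bar a_i+\bar b_j-\bar c_{i+j}+5W+T-1+8S\ \ge\ \theta+8S .
\]
So $S=0$, the promise is tight for $(i,j)$, $u_t(x_i)=1$, and $u_t(x_i+y_j)=-1$. The last two equations say that $\alpha_i^+=t_1$ and $\alpha_i^-+\beta_j^-=\gamma_{i+j}-W(t_1+t_2)$. Thus $\alpha_i+\beta_j=\gamma_{i+j}$.
\end{proof}

\subsection{From Walks to Graphs}\label{ss:graph}

Let $\Delta=4h+2$, and let $\lambda=O(\log W)$ be a multiple of $\kappa$ with $\lambda\ge\max(2\kappa,6\Delta+12)$. Choose $R=O(NW)$ so that $[-R,R]$ contains all $x_i$ and $Z_k$. We use Lemma~\ref{le:cost} to build the following modules.
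\begin{itemize}
\item $F[\varphi]$ and $F[\psi]$, with range $R$ and bound $H$. Each has $\tO(NW^2)$ vertices.
\item $F[g_t]$, with a range $O(MW)$ that contains all $y_j$, and bound $H$. Each has $\tO(MW^2)$ vertices.
\item $F[\pi_t]$, with range $R$ and bound $27$ in place of $H$. Each has $\tO(NW)$ vertices.
\end{itemize}
With $L=L_{\lambda R+2}$, define
\[
K_{-1}=F[\varphi],\qquad K_t=\big[K_{t-1}\cdot F[g_t],\ F[\pi_t],\ L\big]\quad(0\le t\le T),\qquad K=\big[K_T,\ F[\psi],\ L\big].
\]
Since $T=4W$ and $N=MW$, the module $K$ has $\tO(NW^2)=\tO(M^{11/5})$ vertices.

\begin{lemma}\label{le:simulation}
The instance of \textsc{Tight Pair} is positive if and only if $\min_\sigma f_K(\sigma)\le\theta$.
\end{lemma}
\begin{proof}
If the instance is positive, take the walk of Lemma~\ref{le:walk}. Give $K_t$ spirality $\lambda w_t$ and $F[g_t]$ spirality $\lambda v_t$, and put the first operand in the middle of every parallel composition. By Lemma~\ref{le:cost}(i), at most $\theta$ bends are needed.

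Conversely, take a representation of $K$ with at most $\theta$ bends. We construct a walk whose cost does not exceed the number of bends. Let $X_{-1}$, $X_t$ (for $0\le t\le T$), and $X_{T+1}$ be the spiralities of $F[\varphi]$, $F[\pi_t]$, and $F[\psi]$. Let $Y_t$ be the spirality of $F[g_t]$, with $Y_{T+1}=0$. Let $e_t$ be the term $|\sigma-\tau|$ paid by $K_t$ in~\eqref{eq:parallel}, with $e_{-1}=0$. By~\eqref{eq:series} and~\eqref{eq:parallel},
\begin{equation}\label{eq:drift}
|X_t-X_{t-1}-Y_t|\le6+e_{t-1}\qquad(0\le t\le T+1).
\end{equation}

Apply Lemma~\ref{le:cost}(ii) to each module $F[\cdot]$, and let its \emph{index} be the integer $i$ given there. Since $\theta<H$, the first alternative can occur only for a module $F[\pi_t]$. In that case, let its index be an integer nearest to $X_t/\lambda$. These indices are the positions $w_t$ and the jumps $v_t$ of our walk.

The \emph{excess} $\xi$ of a module is its cost minus the value of its function at its index. It is non-negative, and the spirality of the module is within $\Delta+\lambda\xi/40$ of $\lambda$ times its index. Indeed, under the second alternative the distance is at most $\Delta+\xi$. Under the first, it is at most $\lambda/2$, while $\xi\ge25$. With~\eqref{eq:drift}, this gives
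\[
\lambda s_t\le3\Delta+6+\frac{\lambda}{40}E_t,
\]
where $E_t$ is the sum of $e_{t-1}$ and the excesses of the modules that define $X_{t-1}$, $X_t$, and $Y_t$. Since $3\Delta+6\le\lambda/2$ and $s_t$ is an integer, $E_t\ge20s_t$.

Each excess and each $e_t$ occurs in at most two of the sums $E_t$. Together they therefore amount to at least $10S$ bends, in addition to the start, end, jump, and toll costs. Hence the walk has cost at most $\theta$, and the instance is positive by Lemma~\ref{le:walk}.
\end{proof}

\paragraph{Proof of Theorem~\ref{th:barrier}.}
For each of the $O(\log W)$ instances of Lemma~\ref{le:scaling}, construct $K$ in $\tO(M^{11/5})$ time. Run the bend minimization algorithm on $G_1(K)$ and $G_2(K)$. By Lemma~\ref{le:closing}, the difference of the two answers is $\min_\sigma f_K(\sigma)$. By Lemma~\ref{le:simulation}, comparing it with $\theta$ solves the instance. \hfill$\square$

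\section{Final Remarks and Open Problems}

We determined the largest spirality that an SP-graph can force, and showed that the spirality sets and cost functions of its components can encode arbitrary data. In particular, the constant-size descriptions of~\cite{DKLO,Ort} do not extend to all SP-graphs.

Whether rectilinear planarity of partial 2-trees can be tested in $O(n)$ time remains open. Corollary~\ref{co:sumset} does not rule this out, since a sumset in $[0,M]$ can be computed in $O(M\log M)$ time. For bend minimization, Theorem~\ref{th:barrier} gives nothing beyond the exponent $12/11$, and it would lose its force if \textsc{Min-Plus Verification} were solved in $\tO(M^{11/5})$ time. A reduction from the convolution of two arrays of equal length would be more robust. Finally, it would be interesting to characterize the realizable sets exactly, without the dilation by $\kappa$.

\end{document}
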